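# Recovering an elliptic operator and its hidden eigenvalues from the interface Weyl function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrndt and Rohleder described the spectrum of a selfadjoint elliptic operator on $\mathbb R^n$ through $M=(\Lambda_{\rm i}+\Lambda_{\rm e})^{-1}$, where $\Lambda_{\rm i},\Lambda_{\rm e}$ are the Dirichlet-to-Neumann maps on the two sides of a compact interface. Their description omits eigenvalues whose eigenfunctions vanish on the interface. We prove that for magnetic Schrödinger operators with bounded potentials and $n\ge2$, the function $M$ nevertheless determines the entire operator up to gauge. An arbitrarily small strictly convex piece of the interface suffices, whereas a flat piece need not even determine the spectrum. For unknown variable principal coefficients, $M$ determines the operator up to unitary equivalence when the interface is a small sphere. For all coefficients and interfaces, we characterize the essential spectrum without exceptional points.

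## 1. Introduction

### Setting

Let $n\ge2$. As in [BR1], consider a uniformly elliptic expression
$$\mathcal L=-\sum_{j,k}\partial_ja_{jk}\partial_k+\sum_j(a_j\partial_j-\partial_j\overline{a_j})+a .$$
The coefficients $a_{jk}=\overline{a_{kj}}$ and $a_j$ are smooth and bounded with all derivatives, and $a\in L^\infty$ is real. Let $A$ be the selfadjoint realization with domain $H^2(\mathbb R^n)$.

Define a metric by $g^{jk}=\operatorname{Re}a_{jk}$ and put $\varrho=(\det g_{jk})^{1/4}$. Then
$$\varrho^{-1}\mathcal L\varrho=(d-ib)_g^*(d-ib)+q \tag{1}$$
with a real one-form $b\in C_b^\infty$ and a real $q\in L^\infty$. If $g$ is Euclidean, then $A=(-i\nabla-b)^2+q$ is a *magnetic Schrödinger operator*.

Let $\Omega_{\rm i}$ be a bounded smooth domain with boundary $\Sigma$ and exterior $\Omega_{\rm e}$. Let $A_D$ be the Dirichlet realization in $\Omega_{\rm i}$, and let $\Lambda_{\rm i},\Lambda_{\rm e}$ be the two Dirichlet-to-Neumann maps. Put
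$$M(\lambda)=(\Lambda_{\rm i}(\lambda)+\Lambda_{\rm e}(\lambda))^{-1},\qquad S=A\upharpoonright\{u\in H^2:u|_\Sigma=0\}.$$
For $\lambda\notin\mathbb R$ we regard $M(\lambda)$ as a bounded operator on $L^2(\Sigma)$. Its compression to $L^2(\omega)$, for relatively open $\omega\subset\Sigma$, is denoted by $M_\omega(\lambda)$.

Eigenfunctions of $S$ contribute nothing to the singularities of $M$, and we call their eigenvalues *hidden*. They do occur: take a deep radial well and let $\Sigma$ be the nodal sphere of its second radial bound state.

### Previous results

The main theorem of Behrndt and Rohleder [BR1, Theorem 4.1] recovers the absolutely continuous spectrum from $M$. It characterizes eigenvalues outside $\sigma_{\rm p}(S)$. It characterizes the resolvent set, isolated eigenvalues and continuous spectrum outside $\overline{\sigma_{\rm p}(S)}$. To obtain the whole spectrum, [BR1, Theorem 4.7] uses a $2\times2$ block function that contains $\Lambda_{\rm i}$ and $\Lambda_{\rm e}$ separately.

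The closest uniqueness theorems known to us require other data or additional hypotheses.

* A one-sided Dirichlet-to-Neumann map on part of the boundary determines the Dirichlet operator up to unitary equivalence [BR2].
* Sources and observations in an open subset of a complete manifold determine the metric [HLOS], and also the lower-order terms up to gauge [SS].
* Data on a closed surface determine a potential enclosed by it when the exterior is known to be free; see, for example, [LV].
* Krupchyk, Kurylev and Lassas [KrKL] study the analogue of $M$ for the Laplacian on a closed manifold. They recover the manifold if one side is known, or if the interface bounds two separate regions and five associated Dirichlet spectra are disjoint. The latter hypothesis excludes hidden eigenvalues.

### New results

We use the following condition on $\omega$.

**(C)** Some $x_*\in\omega$ has nonzero second fundamental form and belongs to no nondegenerate line segment contained in $\omega$.

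It holds if the second fundamental form is definite at one point of $\omega$. In particular, **it always holds for $\omega=\Sigma$**: take a point farthest from the origin.

**Theorem 1.** *Let $A_j=(-i\nabla-b_j)^2+q_j$, $j=1,2$, be magnetic Schrödinger operators, and let $\omega$ satisfy (C). If $M_{1,\omega}=M_{2,\omega}$, then*
$$q_1=q_2\ \text{ a.e.},\qquad db_1=db_2\qquad\text{on all of }\mathbb R^n .$$
*Thus $A_2=e^{i\phi}A_1e^{-i\phi}$ for a real smooth $\phi$. In particular, $M_\omega$ determines the whole spectrum with types and multiplicities, including the hidden eigenvalues.*

The coefficients are unknown on both sides of $\Sigma$. No decay, simplicity or genericity is assumed. When $b_1=b_2=0$, the theorem shows that $M_\omega$ already determines the block function of [BR1].

**Theorem 2.** *If $\omega$ lies in a hyperplane, there are real $q_1,q_2\in L^\infty(\mathbb R^n)$ such that the operators $-\Delta+q_j$ have the same $M_\omega$ and different spectra.*

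Hence, for $n=2$ and connected $\omega$, the function $M_\omega$ always determines the spectrum of a magnetic Schrödinger operator if and only if $\omega$ is not straight.

The next two theorems cover the full operator class of [BR1].

**Theorem 3.** *Let $\mathcal L_1,\mathcal L_2$ be as above, with possibly different principal parts. There is $r_0>0$, depending only on $n$, the ellipticity constants and bounds for the principal coefficients and their derivatives, with the following property. If $\Omega_{\rm i}$ is a ball of radius less than $r_0$ and $M_1=M_2$, then $A_1$ and $A_2$ are unitarily equivalent.*

**Theorem 4.** *Let $\mathcal L$ and $\Sigma$ be arbitrary as above.*

1. *We have $\dim\ker(S-\lambda)\le\dim\ker(A_D-\lambda)$ for all $\lambda$. So hidden eigenvalues have no finite accumulation point.*
2. *For every real $\lambda$, we have $\lambda\notin\sigma_{\rm ess}(A)$ if and only if $M$ extends meromorphically near $\lambda$ with a residue of finite, possibly zero, rank.*
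3. *Let $\Omega_r$, with $r$ in an interval, be bounded smooth domains such that $\overline{\Omega_r}\subset\Omega_{r'}$ for $r<r'$. For all but countably many $r$, the interface $\partial\Omega_r$ has no hidden eigenvalues. For these $r$, [BR1, Theorem 4.1] applies at every real point.*

Theorem 1 is the main result. Its difficulty is that a source on $\Sigma$ radiates to both sides, so echoes from two mirror points may cancel. This mirror ambiguity is familiar from the circular Radon transform [AQ]. We separate the source slightly from the receiver. Curvature then splits the two travel times at second order, and we show that the earlier echo cannot vanish.

We do not settle uniqueness for non-flat pieces violating (C), such as cones when $n\ge3$. Nor do we settle it for variable principal coefficients with an arbitrary interface.

## 2. Tools

### The data

Let $\tau:H^1(\mathbb R^n)\to L^2(\Sigma)$ be the trace, so that $\tau^*$ maps into $H^{-1}(\mathbb R^n)$. By Green's formula, $(A-\lambda)^{-1}\tau^*f$ solves $\mathcal Lu=\lambda u$ off $\Sigma$, with equal traces and with conormal derivatives summing to $f$. Hence
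$$M(\lambda)=\tau(A-\lambda)^{-1}\tau^*. \tag{2}$$
By Stieltjes inversion, $M_\omega$ determines the compression to $L^2(\omega)$ of $\tau F(A)\tau^*$ whenever $(1+|\lambda|)F(\lambda)$ is bounded on $\sigma(A)$. In particular, it determines the continuous heat kernel of $A$ on $\omega\times\omega$. The converse follows by Laplace transformation.

### Waves

A *finite-energy* function is one in $C_tH^1\cap C^1_tL^2$. We use finite propagation speed for $\partial_t^2+\mathcal L$, both in $\mathbb R^n$ and in $\Omega_{\rm i},\Omega_{\rm e}$ with Dirichlet conditions. We also use Tataru's theorem [T] in its standard global form; see also [KaKL, LL]. It allows bounded time-independent lower-order coefficients.

**(UC)** Let $U\subset G\subset\mathbb R^n$ be open. Suppose $v\in H^1_{\rm loc}((-\theta,\theta)\times G)$ solves $(\partial_t^2+\mathcal L)v=0$ and vanishes on $(-\theta,\theta)\times U$. Then $v=0$ where $|t|+d_G(x,U)<\theta$. Here $d_G$ is the $g$-distance within $G$.

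Write $C(t)=\cos(t\sqrt A)$.

**Lemma 5.** *Let $U$ be nonempty and open, and let $0<\theta\le\infty$. If $f\in L^2$ and $C(t)f=0$ on $U$ for $|t|<\theta$, then $f=0$ where $d_g(x,U)<\theta$. In particular, no eigenfunction of $A$ vanishes on $U$, and $L^2(U)$ lies in no proper reducing subspace of $A$.*

*Proof.* Apply (UC) to the finite-energy solution $v(t)=\int_0^tC(s)f\,ds$, and use $f=v'(0)$. For the last assertions take $\theta=\infty$. ∎

### Heat kernels

Let $k(t,x,y)$ be the heat kernel of (1) with respect to Riemannian volume. The heat kernel of $A$ with respect to Lebesgue measure is $\varrho(x)\varrho(y)k(t,x,y)$.

**Lemma 6.** *Suppose there is a unique minimizing geodesic $\gamma:[0,1]\to\mathbb R^n$ from $y$ to $x$, and that its endpoints are not conjugate. Then*
$$k(t,x,y)=(4\pi t)^{-n/2}e^{-d_g(x,y)^2/4t}\,\Theta_0(x,y)\,e^{i\int_\gamma b}\,\bigl(1+tR(t)\bigr),$$
*with $R(t)$ bounded as $t\searrow0$. If $\gamma(s)$ is a Lebesgue point of $q$ for almost every $s$, then*
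$$R(t)\longrightarrow\Theta_1(x,y)-\int_0^1q(\gamma(s))\,ds .$$
*Here $\Theta_0>0$ depends only on the jets of $g$ along $\gamma$, and $\Theta_0(x,x)=1$. The coefficient $\Theta_1$ depends only on the jets of $g$ and $b$ along $\gamma$. Both are invariant under isometries and gauge changes.*

*Proof.* For $q=0$, with kernel $k_0$, this is the classical off-diagonal expansion. It holds locally uniformly off the cut locus on complete manifolds [K], [Lu, §3].

Let $k_g$ be the Laplace–Beltrami heat kernel. The diamagnetic inequality gives $|k_0|\le k_g$, and the expansion gives $k_g(t,x,y)/|k_0(t,x,y)|\to1$. The $m$-th term of the Dyson series in $q$ is bounded by $(t\|q\|_\infty)^mk_g/m!$. Therefore
$$\frac{k(t,x,y)}{k_0(t,x,y)}=1-t\int_0^1\!\!\int q\,d\mu_{s,t}\,ds+O(t^2),$$
where
$$d\mu_{s,t}(z)=\frac{k_0((1-s)t,x,z)\,k_0(st,z,y)}{k_0(t,x,y)}\,dV_g(z).$$
By the semigroup law these complex measures have mass one and uniformly bounded total variation for small $t$. This proves the first assertion.

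Fix $s\in(0,1)$. The nonnegative function
$$z\mapsto\frac{d_g(x,z)^2}{1-s}+\frac{d_g(z,y)^2}{s}-d_g(x,y)^2$$
grows quadratically and vanishes only at $\gamma(s)$. This minimum is nondegenerate because the index form of $\gamma$ is positive definite. So near $\gamma(s)$ the density of $|\mu_{s,t}|$ is at most $Ct^{-n/2}e^{-c|z-\gamma(s)|^2/t}$.

The variation outside that neighbourhood tends to zero by the Gaussian bound $k_g\le C_\varepsilon t^{-n/2}e^{-d_g^2/((4+\varepsilon)t)}$, valid for $t\le1$ and every $\varepsilon>0$ [LY]. Hence $\int q\,d\mu_{s,t}\to q(\gamma(s))$ if $\gamma(s)$ is a Lebesgue point. Dominated convergence in $s$ finishes the proof. ∎

Finally, we use Helgason's support theorem [H, Ch. I], which extends from continuous to bounded functions by mollification.

**(ST)** Let $f\in L^\infty(\mathbb R^2)$ have compact support. If $f$ integrates to zero over almost every line missing a compact convex set $L$, then $f=0$ almost everywhere outside $L$.

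## 3. The first echo cannot vanish

In this section and the next, $A_1,A_2$ are magnetic Schrödinger operators. Put
$$K(A_1,A_2)=\operatorname{supp}(db_2-db_1)\cup\operatorname{ess\,supp}(q_2-q_1),$$
$$P_j(t)=\int_0^t(t-s)C_j(s)\,ds,\qquad W(t)=P_2(t)-P_1(t).$$
The symbol of $P_j(t)$ is $(1-\cos t\sqrt\lambda)/\lambda$. Thus, for $h\in H^{-1}$, the function $P_j(t)h$ is the finite-energy solution of $u''+A_ju=h$ with zero Cauchy data. It is even in $t$. We have
$$(\partial_t^2+A_1)W(t)h=-(A_2-A_1)P_2(t)h .$$
If the coefficients agree outside a closed set $F$, then $W(t)h$ solves the homogeneous equation outside $F$. By finite propagation speed,
$$W(t)h(x)=0\quad\text{where}\quad |t|<\inf_{z\in F}\bigl(|x-z|+\operatorname{dist}(z,\operatorname{supp}h)\bigr). \tag{3}$$

A *source in $X$* means an element of $L^2(X)$ if $X$ is open in $\mathbb R^n$, and an element of $\tau^*L^2(X)$ if $X$ is open in $\Sigma$. We say that $(X,Y)$ is *silent until $\theta$* if
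$$\langle W(t)h,h'\rangle=0\quad\text{for }|t|<\theta\text{ and all sources }h\text{ in }Y,\ h'\text{ in }X.$$
This means that $W(t)h$, or its trace, vanishes on $X$. The relation is symmetric in $X,Y$ because $W(t)$ is Hermitian. By §2, $M_{1,\omega}=M_{2,\omega}$ implies that $(\omega,\omega)$ is silent for all time.

The next lemma is a local form of Belishev's boundary control method [B, KaKL].

**Lemma 7.** *Let $U\subset\mathbb R^n$ be open, and let $(U,U)$ be silent until $2R$. Then $B(y,R)\cap K(A_1,A_2)=\emptyset$ for every $y\in U$.*

*Proof.* Differentiating twice gives $(C_1(t)h,h')=(C_2(t)h,h')$ for $h,h'\in L^2(U)$ and $|t|<2R$. Since
$$2C_j(s)C_j(t)=C_j(t+s)+C_j(t-s), \tag{4}$$
the assignment $C_1(t)h\mapsto C_2(t)h$, for $|t|<R$ and $h\in L^2(U)$, extends to an isometry $V$ between the closed spans.

Let $B(y',\varepsilon)\subset U$. By Lemma 5 and finite propagation speed, the vectors $C_j(t)h$ with $|t|<r$ and $h\in L^2(B(y',\varepsilon))$ span a dense subspace of $L^2(B(y',r+\varepsilon))$. So $V$ maps $L^2(B(y',r))$ onto itself whenever $y'\in U$ and $r\le R$.

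Consequently $V$ is unitary on $L^2(X)$, where $X=B(y,R)$, and commutes with the indicator functions of these balls. Countably many of the balls separate the points of $X$, so they generate its Borel sets. Hence $V$ acts on $L^2(X)$ as multiplication by a function $\alpha$ with $|\alpha|=1$.

By (4) and density, $VC_1(s)f=C_2(s)Vf$ for $f\in L^2(B(y,r))$ and $|s|<R-r$. Let $f\in C_c^\infty(X)$ and let $s\to0$ in
$$2s^{-2}(1-C_2(s))Vf=V\,2s^{-2}(1-C_1(s))f .$$
The spectral theorem gives $\alpha f\in H^2$ and $A_2(\alpha f)=\alpha A_1f$.

Apply this also to $x_lf$, and use $[A_j,x_l]=-2(\partial_l-ib_{j,l})$. We obtain $(d-ib_2)(\alpha f)=\alpha(d-ib_1)f$, that is, $d\alpha=i(b_2-b_1)\alpha$. Thus $\alpha$ is smooth and $db_1=db_2$ in $X$. The identity $A_2(\alpha f)=\alpha A_1f$ then gives $q_1=q_2$ in $X$. ∎

**Lemma 8.** *Let $O\in\{\Omega_{\rm i},\Omega_{\rm e}\}$, $y\in\Sigma$ and $\rho,\theta>0$. Let $v$ have finite energy and zero Cauchy data. Assume that, for $0<t<\theta$:*

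* *$(\partial_t^2+A_1)v=0$ in $O\cap B(y,2\rho)$;*
* *the trace of $v$ vanishes on $\Sigma\cap B(y,2\rho)$;*
* *$v=0$ where $x\in O$, $\rho<|x-y|<2\rho$ and $t+|x-y|<\theta$.*

*Then $v=0$ where $x\in O\cap B(y,\rho)$ and $0<t<\theta-|x-y|$. The third assumption is vacuous if $\theta\le\rho$.*

*Proof.* Take $\chi\in C_c^\infty(B(y,2\rho))$ equal to one near $\overline B(y,\rho)$. Then $\chi v$ solves a Dirichlet problem in $O$ with zero Cauchy data. Its source $[A_1,\chi]v$ vanishes in the cone $t+|x-y|<\theta$. By finite propagation speed, so does $\chi v$. ∎

**Proposition 9.** *Suppose the coefficients of $A_1,A_2$ agree outside a nonempty compact set $F$. Let $y_1,y_2\in\Sigma$ satisfy*
$$T:=\min_{z\in F}\bigl(|y_1-z|+|y_2-z|\bigr)>|y_1-y_2| .$$
*Assume that, for $k=1,2$, the set $F$ lies strictly on one side of the tangent hyperplane at $y_k$. Suppose that, for some $\varepsilon>0$, the pair $(\Sigma\cap B(y_1,\varepsilon),\Sigma\cap B(y_2,\varepsilon))$ is silent until $T+\varepsilon$. Then no point attaining the minimum belongs to $K(A_1,A_2)$.*

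*Proof.* Let $O_k\in\{\Omega_{\rm i},\Omega_{\rm e}\}$ be the side of $\Sigma$ at $y_k$ that faces away from $F$. We first move the sources and receivers into these sides.

*Claim.* Let $\{k,l\}=\{1,2\}$ and $Y\in\{\Sigma,O_l\}$. Suppose $(\Sigma\cap B(y_k,\varepsilon),Y\cap B(y_l,\varepsilon))$ is silent until $T+\varepsilon$. Then $(O_k\cap B(y_k,\sigma),Y\cap B(y_l,\sigma))$ is silent until $T+\sigma$ for some $\sigma>0$.

The segments $[y_k,z]$, $z\in F$, leave $y_k$ uniformly transversally and on the side opposite to $O_k$. So we can choose $\rho<\varepsilon/2$ such that $\overline B(y_k,2\rho)$ misses $F$ and these segments meet $\overline{O_k}\cap\overline B(y_k,2\rho)$ only at $y_k$. By the strict triangle inequality and compactness, there is $\sigma\in(0,\rho)$ such that
$$|y_k-x|+|x-z|\ge|y_k-z|+3\sigma$$
for all $z\in F$ and all $x\in\overline{O_k}$ with $\rho\le|x-y_k|\le2\rho$.

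Let $h$ be a source in $Y\cap B(y_l,\sigma)$. By (3), $W(t)h$ vanishes at such $x$ for $|t|<T+2\sigma-|x-y_k|$. Lemma 8 with $\theta=T+2\sigma$ proves the claim.

Now consider the open ellipsoid
$$\mathcal E=\{x:|x-y_1|+|x-y_2|<T\}.$$
It is convex, contains $y_1,y_2$, and misses $F$. Applying the claim twice, we find $\sigma>0$ such that the sets $U_k=O_k\cap B(y_k,\sigma)$ lie in $\mathcal E$ and $(U_1,U_2)$ is silent until $T+\sigma$.

Let $z$ be a minimizer. Then $z\in\partial\mathcal E$, so $Z=\mathcal E\cap B(z,\sigma/4)$ is nonempty. Apply (UC) in $\mathcal E$ to $W(t)h$ with $h\in L^2(U_2)$. It shows that $(Z,U_2)$ is silent until
$$T+\sigma-|z-y_1|-\sigma/4=|z-y_2|+3\sigma/4 .$$
Use symmetry and apply (UC) again, now with $h\in L^2(Z)$. Then $(Z,Z)$ is silent until $\sigma/2$. Lemma 7 gives $z\notin K(A_1,A_2)$. ∎

## 4. Proof of Theorem 1

Put $\beta=b_2-b_1$, $p=q_2-q_1$ and $K=K(A_1,A_2)$. We must show that $K=\emptyset$.

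We may shrink $\omega$ around $x_*$. We may also replace $b_2$ by $b_2-d\phi$ when $\phi\in C_c^\infty(\mathbb R^n)$ is real and vanishes on $\omega$. This changes neither $M_{2,\omega}$ nor $K$.

The heat kernels agree on $\omega\times\omega$, so Lemma 6 gives $\int_{[y,x]}\beta\in2\pi\mathbb Z$ there. After shrinking $\omega$,
$$\int_{[y,x]}\beta=0\qquad(x,y\in\omega). \tag{5}$$
Letting $y\to x$ shows that the pullback of $\beta$ to $\omega$ vanishes. The permitted gauge changes preserve (5).

### Step 1. Equality on one side of $x_*$

Choose Euclidean coordinates in which $x_*=0$ and $\Sigma$ is locally the graph $x_n=\psi(x')$, with $\nabla\psi(0)=0$ and $\partial_1^2\psi(0)>0$. Let $O$ be the side given locally by $x_n>\psi(x')$. Let $\Pi_0$ be the $(x_1,x_n)$-plane.

Fix a small ball $N$ about $0$ and then a small $\eta>0$. For every affine two-plane $\Pi$ sufficiently close to $\Pi_0$, the cap
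$$D_\Pi=\Pi\cap N\cap\{\psi(x')<x_n<\eta\}$$
is convex. It is bounded by a strictly convex arc in $\omega$ and a segment $L_\Pi$. A line in $\Pi$ that misses $L_\Pi$ and meets $D_\Pi$ cuts out a chord with both ends in $\omega$.

By (5) and Stokes' theorem, $d\beta$ has integral zero over the region between such a chord and its arc. Differentiate under parallel translation of the chord. It follows that the density of $d\beta|_\Pi$ integrates to zero over the chord. Applying (ST) to this density times $1_{D_\Pi}$ gives $d\beta|_\Pi=0$ in $D_\Pi$.

If $x\in O$ is close to $0$, then $x\in D_\Pi$ for every plane $\Pi$ through $x$ nearly parallel to $\Pi_0$. A two-form that vanishes on an open set of two-planes is zero. Hence $d\beta=0$ in $O$ near $0$.

There we can write $\beta=d\phi$, with $\phi$ smooth up to $\Sigma$. Since the pullback of $\beta$ vanishes, we can take $\phi=0$ on $\Sigma$ near $0$. Extend $\phi$ from a smaller one-sided neighbourhood to $C_c^\infty(\mathbb R^n)$, shrink $\omega$, and change gauge. After shrinking $N$ and $\eta$, we have $b_1=b_2$ on $\overline O\cap N$.

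The coefficients $\Theta_1$ of the two operators now agree for all chords of the caps. By Fubini's theorem, for almost every translate $\Pi$ of $\Pi_0$, almost every chord satisfies the Lebesgue point condition of Lemma 6 for both potentials. So $p$ integrates to zero over these chords. By (ST), $p=0$ almost everywhere in $O$ near $0$.

### Step 2. Equality near $x_*$

Choose $\rho$ so that the coefficients agree in $O\cap B(x_*,2\rho)$ and $\Sigma\cap B(x_*,2\rho)\subset\omega$. Lemma 8 with $\theta=\rho$ shows that $(O\cap B(x_*,\rho/2),\omega)$ is silent until $\rho/2$.

Put $U=O\cap B(x_*,\rho/4)$. By symmetry and Lemma 8 with $\theta=\rho/2$, the pair $(U,U)$ is silent until $\rho/4$. Since $x_*\in\overline U$, Lemma 7 gives $x_*\notin K$.

From now on suppose that $K\ne\emptyset$, and write $d_K=\operatorname{dist}(\cdot,K)$.

### Step 3. A point that sees $K$ transversally

Let $\ell$ be the intrinsic distance from $x_*$ in $\Sigma$. Choose a new $\rho$, smaller than the injectivity radius, such that $\mathcal B=\{\ell\le\rho\}$ lies in $\omega\setminus K$ and the second fundamental form is nonzero throughout $\mathcal B$.

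By (C), no radial geodesic of $\mathcal B$ is a straight segment. Hence on $\partial\mathcal B$ we have $|x-x_*|<\rho$, and therefore $d_K(x)+\rho>d_K(x_*)$. For small $\varepsilon>0$, the function $d_K+\sqrt{\varepsilon^2+\ell^2}$ thus attains its minimum over $\mathcal B$ at an interior point $x_0$.

Put $r=d_K(x_0)>0$. If $z\in K$ and $|z-x_0|=r$, the smooth function $|x-z|+\sqrt{\varepsilon^2+\ell(x)^2}$ on $\mathcal B$ is also minimal at $x_0$. So the tangential part of $(z-x_0)/r$ equals $\nabla_\Sigma\sqrt{\varepsilon^2+\ell^2}\,(x_0)$. This vector is independent of $z$ and has length less than one. Consequently
$$K\cap\overline B(x_0,r)\subset\{z_+,z_-\},$$
where $z_+\ne z_-$ are at distance $r$ from $x_0$ and are mirror images in the tangent hyperplane. Label them so that $z_+\in K$.

### Step 4. Splitting the echo

Define the closed set
$$\widehat K=\{x_0+\kappa(z-x_0):z\in K,\ \kappa\ge1\}.$$
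Its intersection with $\overline B(x_0,r)$ equals that of $K$.

Change gauge by the function $x\mapsto\int_{[x_0,x]}\beta$, multiplied by a cutoff equal to one on $B(x_0,3r)$. This is permitted by (5). By the Poincaré homotopy formula, in this ball the new difference is
$$\beta_x=\int_0^1s\,(d\beta)_{x_0+s(x-x_0)}(x-x_0,\cdot)\,ds .$$
Thus $\beta$ and $p$ vanish in $B(x_0,3r)\setminus\widehat K$.

Choose $\eta>0$ so small that the balls $\overline B(z_\pm,2\eta)$ miss the tangent hyperplane at $x_0$. Put $K_\pm=\widehat K\cap\overline B(z_\pm,2\eta)$. If $z_-\notin K$, decrease $\eta$ so that $K_-=\emptyset$.

Take real $\chi_\pm\in C_c^\infty(B(z_\pm,2\eta))$ equal to one on $B(z_\pm,\eta)$. Let $A_\pm$ have coefficients $b_1+\chi_\pm\beta$ and $q_1+\chi_\pm p$. These agree with the coefficients of $A_1$ outside $K_\pm$. Define $W_\pm$ for the pair $(A_1,A_\pm)$ as in §3, and put
$$Q_\pm=A_\pm-A_1,\qquad Q_0=A_2-A_1-Q_+-Q_- .$$
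The coefficients of $Q_0$ vanish in $B(z_\pm,\eta)$ and in $B(x_0,3r)\setminus\widehat K$. These open sets cover $\overline B(x_0,r)$. So $Q_0=0$ in $B(x_0,r+\delta)$ for some $\delta$ with $0<\delta<\min\{r,\operatorname{dist}(K_+,K_-)\}$.

Let $h\in H^{-1}$ be supported in $B(x_0,\delta/4)$. Put $u=P_1(t)h$ and $v_\pm=W_\pm(t)h$. Subtracting the wave equations gives
$$(\partial_t^2+A_2)\bigl(W(t)h-v_+-v_-\bigr)=-Q_0(u+v_++v_-)-Q_+v_--Q_-v_+ .$$
The right side vanishes in $B(x_0,r)$ at all times. It also vanishes everywhere for $|t|<r+3\delta/4$. For the first term this follows from finite propagation speed, and for the other two from (3). Hence
$$W(t)h=W_+(t)h+W_-(t)h\quad\text{in }B(x_0,\delta/4),\qquad |t|<2r+\delta/2. \tag{6}$$

### Step 5. Curvature separates the arrival times

The second fundamental form at $x_0$ is nonzero. So there is a unit-speed geodesic $c$ of $\Sigma$ with $c(0)=x_0$ whose acceleration $c''(0)$ is a nonzero normal vector. Put
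$$T_\pm(s)=\min_{z\in K_\pm}\bigl(|c(s)-z|+|c(-s)-z|\bigr),$$
with $T_-=\infty$ if $K_-=\emptyset$.

Write $e_z=(x_0-z)/|x_0-z|$. Uniformly for $z\in K_+\cup K_-$, Taylor's formula gives
$$|c(s)-z|+|c(-s)-z|=2|x_0-z|+s^2\,\Xi(z)+o(s^2),$$
$$\Xi(z)=\frac{1-(e_z\cdot c'(0))^2}{|x_0-z|}+e_z\cdot c''(0).$$
If $K_\pm$ is nonempty, $z_\pm$ is its unique point nearest to $x_0$. The minimizers therefore tend to $z_\pm$ as $s\to0$. Testing with $z_\pm$ for an upper bound, and using $|x_0-z|\ge r$ for a lower bound, we get
$$T_\pm(s)=2r+s^2\,\Xi(z_\pm)+o(s^2).$$
The vectors $e_{z_\pm}$ have equal tangential parts and opposite nonzero normal parts. Thus
$$\Xi(z_+)-\Xi(z_-)=2\,e_{z_+}\cdot c''(0)\ne0 .$$
After interchanging the labels if necessary, $T_+(s)<T_-(s)$ for all small $s>0$. This is also true when $K_-=\emptyset$.

### Step 6. The contradiction

Fix a small $s>0$ and put $y_1=c(s)$, $y_2=c(-s)$ and $T=T_+(s)$. Then $y_1,y_2\in\omega\cap B(x_0,\delta/4)$ and
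$$2s<T<\min\{T_-(s),\,2r+\delta/2\}.$$
Moreover, $K_+$ lies strictly on one side of the tangent hyperplane at each $y_k$.

For small $\varepsilon$, the pair $(\Sigma\cap B(y_1,\varepsilon),\Sigma\cap B(y_2,\varepsilon))$ is silent until $T+\varepsilon$ for $W$ by hypothesis, and for $W_-$ by (3). By (6), the same holds for $W_+$.

Let $z\in K_+$ attain $T$. Proposition 9 gives $z\notin K(A_1,A_+)$. As $s$ is small, $z\in B(z_+,\eta)$, where $A_+$ and $A_2$ have the same coefficients. So $z\notin K$.

Since $z\in\widehat K$, there is then a point $z'\in K$ strictly between $x_0$ and $z$. We have
$$|z-z'|\le|z-x_0|-r\le|z-z_+|<\eta,$$
so $z'\in K_+$. But the convex function $|\cdot-y_1|+|\cdot-y_2|$ is less than $T$ at $x_0$ and equals $T$ at $z$. It is therefore less than $T$ at $z'$, contradicting the definition of $T$.

Hence $K=\emptyset$. The original one-form $b_2-b_1$ is closed on $\mathbb R^n$, so it equals $d\phi$ for some $\phi$, and $A_2=e^{i\phi}A_1e^{-i\phi}$. ∎

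## 5. Proof of Theorem 2

We use the Gelfand–Levitan insertion of an eigenvalue [GL]. For $c\ge0$ and $s\ge0$, put
$$F_c(s)=1+c\int_0^s\sinh^2t\,dt,\qquad v_c=-2(\log F_c)'',\qquad \psi_c=\frac{\sinh s}{F_c}.$$
The potential $v_c$ is bounded and decays exponentially. Differentiation shows that $-\psi_c''+v_c\psi_c=-\psi_c$. For $c>0$, the function $\psi_c$ is square integrable.

For $\kappa>0$ with $\kappa\ne1$, differentiation also shows that
$$u(s)=e^{-\kappa s}\Bigl(1-\frac{c\,\psi_c(s)(\cosh s+\kappa\sinh s)}{1-\kappa^2}\Bigr)$$
is a decaying solution of $-u''+v_cu=-\kappa^2u$ with $u(0)=1$. The half-line Weyl function is therefore
$$m_c(-\kappa^2)=u'(0)=-\kappa-\frac{c}{1-\kappa^2}.$$

On $\mathbb R$, let $h_j=-d^2/ds^2+V_j$, where $V_1(s)=v_6(|s|)$, and $V_2$ is $v_{12}$ extended by zero to $s<0$. The Green functions at $(0,0)$ are $-1/(2m_6)$ and $-1/(m_{12}+m_0)$. They are equal, so the heat kernels of $h_1,h_2$ agree at $(0,0)$.

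Both operators have essential spectrum $[0,\infty)$. For $\kappa\neq1$, the number $-\kappa^2$ is an eigenvalue exactly when $\kappa^3-\kappa=6$, that is, when $\kappa=2$.

The odd extension of $\psi_6$ is an eigenfunction of $h_1$ with eigenvalue $-1$. An eigenfunction of $h_2$ at $-1$ would be a multiple of $\psi_{12}$ on the right and of $e^s$ on the left. These cannot be matched at $0$. Thus
$$\sigma(h_1)=\{-4,-1\}\cup[0,\infty),\qquad\sigma(h_2)=\{-4\}\cup[0,\infty).$$
In particular, the one-dimensional function $-(m_++m_-)^{-1}$ does not determine the spectrum.

Now assume $\omega\subset\{x_n=0\}$, and set
$$q_j(x)=V_j(x_n)-18\sum_{l<n}\operatorname{sech}^2(3x_l).$$
The heat kernels factor, so they agree when both points lie on the hyperplane. Hence $M_{1,\omega}=M_{2,\omega}$.

Each of the first $n-1$ one-dimensional operators has spectrum $\{-9\}\cup[0,\infty)$. With $E_0=-9(n-1)$, we obtain $E_0-1\in\sigma(A_1)$, whereas $\sigma(A_2)=\{E_0-4\}\cup[E_0,\infty)$. ∎

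## 6. Proof of Theorem 3

A metric on a closed ball is *simple* if the boundary is strictly convex and the exponential map at each point is a diffeomorphism onto the ball. We use two published results.

* Every metric sufficiently $C^2$-close to a constant metric on a closed ball is boundary rigid [BI]. That is, any metric with the same boundary distances is isometric to it by a map fixing the boundary.
* For a simple metric, the geodesic X-ray transform is injective on $L^2$ functions. A smooth one-form with vanishing transform equals $d\phi$, with $\phi$ smooth and zero on the boundary. These results go back to Mukhometov and Anikonov–Romanov; see [SU].

Rescale $\Omega_{\rm i}$ to the unit ball. As its radius tends to zero, each $g_j$ becomes uniformly close, with its derivatives and on any fixed ball, to a constant metric from a compact family. By ellipticity, minimizing geodesics between points of the unit ball stay in a fixed larger ball. There $|x|^2$ is strictly convex along geodesics.

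So, for a suitable $r_0$, both metrics on $\overline{\Omega_{\rm i}}$ are simple and boundary rigid, and their geodesics are the unique minimizers in $\mathbb R^n$. Lemma 6 thus applies to all pairs of points of $\Sigma$.

**The interior coefficients.** Equality of the Weyl functions gives
$$\varrho_1(x)\varrho_1(y)k_1(t,x,y)=\varrho_2(x)\varrho_2(y)k_2(t,x,y),\qquad x,y\in\Sigma .$$
We compare the terms in Lemma 6 in turn.

Taking $x=y$ gives $\varrho_1=\varrho_2$ on $\Sigma$. The exponential rates give equal boundary distances. Hence there is a diffeomorphism $\Psi$ of $\overline{\Omega_{\rm i}}$, fixing $\Sigma$ pointwise, with $\Psi^*g_2=g_1$.

The phases show that the integrals of $\Psi^*b_2-b_1$ over geodesics between boundary points lie in $2\pi\mathbb Z$. They vanish by continuity, since $\Sigma$ is connected. So $\Psi^*b_2-b_1=d\phi$ with $\phi|_\Sigma=0$.

The coefficients $\Theta_1$ now agree. By Santaló's formula, almost every geodesic satisfies the Lebesgue point condition. Thus $q_2\circ\Psi-q_1$ has zero X-ray transform, and it vanishes in $\Omega_{\rm i}$.

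It follows that
$$Uu=\varrho_1e^{-i\phi}\,(\varrho_2^{-1}u)\circ\Psi$$
is unitary in $L^2(\Omega_{\rm i})$, preserves $H^1(\Omega_{\rm i})$ and traces, and satisfies $U\mathcal L_2=\mathcal L_1U$.

**The whole operator.** Let $J$ be restriction to $\Omega_{\rm i}$. Let $\mathcal P_j(\lambda)$ map Dirichlet data to the solution of $\mathcal L_ju=\lambda u$ in $\Omega_{\rm i}$. Then $U\mathcal P_2=\mathcal P_1$ and $UA_{D,2}=A_{D,1}U$.

Decomposing a solution according to its trace gives
$$J(A_j-\lambda)^{-1}J^*=(A_{D,j}-\lambda)^{-1}+\mathcal P_j(\lambda)\,\tau(A_j-\lambda)^{-1}J^* .$$
By (2),
$$\tau(A_j-\lambda)^{-1}J^*=\bigl(J(A_j-\bar\lambda)^{-1}\tau^*\bigr)^*=\bigl(\mathcal P_j(\bar\lambda)M_j(\bar\lambda)\bigr)^* .$$
Since $M_1=M_2$, the operator $U$ intertwines the compressed resolvents. It therefore intertwines the compressed spectral measures $JE_j(\cdot)J^*$.

Thus $E_2(\Delta)J^*f\mapsto E_1(\Delta)J^*Uf$, for Borel sets $\Delta$, preserves inner products. By Lemma 5, these vectors span dense subspaces of $L^2(\mathbb R^n)$. The map extends to a unitary operator intertwining $A_2$ and $A_1$. ∎

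## 7. Proof of Theorem 4

Put
$$\mathcal H_0=\{f:\tau(A-\lambda)^{-1}f=0\text{ for all }\lambda\notin\mathbb R\}.$$
By the resolvent identity, this closed subspace reduces $A$. Write $A=A_{\rm hid}\oplus A_{\rm vis}$ on $\mathcal H_0\oplus\mathcal H_0^\perp$. An eigenfunction belongs to $\mathcal H_0$ exactly when its trace vanishes, so $\ker(A_{\rm hid}-\lambda)=\ker(S-\lambda)$.

**(1)** For $f\in\mathcal H_0$ we have
$$J(A-\lambda)^{-1}f=(A_D-\lambda)^{-1}Jf .$$
Hence $\mathcal H_0\cap\ker J$ reduces $A$ and is orthogonal to $L^2(\Omega_{\rm i})$. It is zero by Lemma 5.

The polar decomposition of the injective intertwiner $J|_{\mathcal H_0}$ now shows that $A_{\rm hid}$ is unitarily equivalent to a reducing part of $A_D$. Since $A_D$ has compact resolvent, this proves (1). It also gives $\sigma_{\rm ess}(A)=\sigma_{\rm ess}(A_{\rm vis})$.

**(2)** Let $E$ be the spectral measure of $A$. For bounded Borel sets $\Delta$,
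$$\tau E(\Delta)\tau^*=(\tau E(\Delta))(\tau E(\Delta))^* .$$
This operator vanishes exactly when $\operatorname{ran}E(\Delta)\subset\mathcal H_0$. For $\Delta=\{\lambda\}$, its rank is $\dim\ker(A_{\rm vis}-\lambda)$.

By (2) and Stieltjes inversion, $M$ extends meromorphically near $\lambda$ exactly when $A_{\rm vis}$ has no spectrum in a punctured interval about $\lambda$. The residue is then $-\tau E(\{\lambda\})\tau^*$. So the stated condition is equivalent to $\lambda\notin\sigma_{\rm ess}(A_{\rm vis})$.

**(3)** Fix an eigenvalue $\lambda$ of $A$ and a parameter $R$. Suppose $r_1<\dots<r_m\le R$, and let $u_k$ be an eigenfunction for $\lambda$ that vanishes on $\partial\Omega_{r_k}$. The functions $w_k=1_{\Omega_{r_k}}u_k$ lie in $H_0^1(\Omega_R)$. They are linearly independent, because the domains increase strictly and no $u_k$ vanishes on an open set.

Let $\mathfrak a$ be the form of $A$. For $k\le l$,
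$$(\mathfrak a-\lambda)(w_l,w_k)=(\mathfrak a-\lambda)(u_l,w_k)=0 .$$
So $\mathfrak a-\lambda$ vanishes on their span. By the min–max principle, $m$ is at most the number of Dirichlet eigenvalues in $\Omega_R$ not exceeding $\lambda$, which is finite.

Thus $\lambda$ is hidden for only finitely many $r\le R$. Since $A$ has at most countably many eigenvalues, (3) follows. ∎
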